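\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\soc}{\operatorname{soc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RSK}{\mathcal{RSK}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\la}{\mathfrak{l}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\std}{\Lambda}

\begin{document}

\title[RSK-standard modules via derivatives]{RSK-standard modules for the
general linear group over a non-archimedean local field, via derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich and Lapid used the Robinson--Schensted--Knuth correspondence to embed
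the irreducible representation attached to a multisegment in a product of ladder
representations. We give a short proof of their theorem, in which the segments
are shortened one point at a time.

The same argument shows that the whole product has an irreducible socle. This was
previously obtained from their theorem by means of quiver Hecke algebras.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field. Zelevinsky \cite{Zel} attached to each
multisegment $\m$ an irreducible representation $Z(\m)$ of a general linear group
over $F$, as the socle of a representation parabolically induced from characters.
Gurevich and Lapid \cite{GL} found a second realization of $Z(\m)$, in which the
inducing data are ladder representations.

Let us recall it. Regarding the segments of $\m$ as pairs of integers, a version
of the Robinson--Schensted--Knuth (RSK) correspondence produces two tableaux
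$P_\m$, $Q_\m$ of the same shape, say with $k$ rows. Their $r$-th rows list the
begin points and the end points of a ladder $\la_r$. The \emph{RSK-standard module}
of $\m$ is
\[
\std(\m)=Z(\la_k)\times\dots\times Z(\la_1),
\]
where $\times$ is normalized parabolic induction. A representation of finite
length is called \emph{SI} if its socle is irreducible and occurs only once in its
Jordan--H\"older sequence. We will prove the following.

\begin{theorem}\label{thm: main}
For any multisegment $\m$, the representation $\std(\m)$ is SI, with socle $Z(\m)$.
In particular, writing $\pi_r=Z(\la_r)$,
\begin{equation}\label{eq: iterated}
Z(\m)\cong\soc(\soc(\dots\soc(\pi_k\times\pi_{k-1})\times\dots\times\pi_2)\times\pi_1).
\end{equation}
\end{theorem}

The second assertion follows from the first because, by exactness of induction,
the right-hand side of \eqref{eq: iterated} is a nonzero semisimple
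subrepresentation of $\std(\m)$.

Formula \eqref{eq: iterated} is the main theorem of \cite{GL}. It is proved there
from the recursive algorithm of Lapid and M\'inguez \cite{LM} for the socle of a
product with a ladder representation. The bulk of the work is to compare one step
of RSK with one step of the M\oe glin--Waldspurger algorithm. The first assertion
of Theorem \ref{thm: main} was conjectured in \cite{GL}. Gurevich \cite{Gur1}
deduced it from \eqref{eq: iterated}, using normal sequences of graded modules over
quiver Hecke algebras. The recent work of Fischer and Reibnegger \cite{FR} on
products of two ladders also starts from the algorithm of \cite{LM}.

We use none of these results, and we do not need to know beforehand that a product
with a ladder representation is SI. Beyond the theory of Bernstein and Zelevinsky,
the only representation theoretic input is the rule of Jantzen \cite{Jan} and
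M\'inguez \cite{Min} for the derivative of $Z(\m)$ with respect to a character of
$\GL_1(F)$.

The idea is to keep the entire product $\std(\m)$ and to differentiate all of its
factors at once. A simple lemma (Lemma \ref{lem: socle}) carries the socle through
this operation, in either direction, and we apply it three times. Adding a constant
to all end points does not disturb RSK, so we may assume that the segments of $\m$
have a common point. Left derivatives then raise the entries of $P_\m$ until its
columns are constant. Finally, right derivatives remove what is left, always at the
smallest end point. In the last two steps, the fact that we are dealing with
tableaux is exactly what allows the removed characters to be moved past the
other factors.

Several ingredients have precedents. The compatibility of insertion with the
bracketing rule (Lemma \ref{lem: comm}) goes back to Lascoux and Sch\"utzenberger;
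see \cite[\S5.5]{LLT}. We include its short proof. The order in which we raise the
entries of a tableau is modeled on the algorithm of Leclerc and Toffin \cite{LeT}
for global crystal bases. In the language of Hecke algebras, the case of constant
columns (Proposition \ref{prop: const}) is essentially a special case of results of
Vazirani \cite{Vaz} on Kleshchev multipartitions. Derivatives were applied to
RSK-standard modules by Gurevich \cite{Gur2}, following a suggestion of M\'inguez.
There the theorem of \cite{GL} is the starting point, and Specht modules are
obtained as derivatives. Here we go the other way.

\section{Multisegments and words}

\subsection{Multisegments}
A \emph{segment} is an interval of integers $[a,b]$ with $a\le b$. It \emph{begins}
at $a$ and \emph{ends} at $b$. A \emph{multisegment} $\m$ is a finite formal sum of
segments, and $|\m|$ is the sum of their cardinalities. Whenever an operation
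produces an empty interval $[a,a-1]$, we discard it. A \emph{ladder} is a
multisegment $\sum_j[a_j,b_j]$ with $a_1>a_2>\cdots$ and $b_1>b_2>\cdots$.

We enumerate $\m=\sum_{t=1}^N[a_t,b_t]$ so that $b_1\ge\dots\ge b_N$, and
$a_t\le a_{t+1}$ whenever $b_t=b_{t+1}$. The \emph{word} of $\m$ is
$w(\m)=a_1\cdots a_N$.

\subsection{RSK by insertion}\label{sec: RSK}
As in \cite{GL}, a \emph{tableau} will have strictly decreasing rows and weakly
decreasing columns. An integer $x$ is inserted into a row as follows. If $x$ is
smaller than all the entries, it is \emph{appended} to the row. Otherwise it takes
the place of the largest entry $y\le x$. We then say that $y$ is \emph{bumped}, and
insert it into the next row.

Insert $a_1,\dots,a_N$ in turn, starting each time from the first row, and call the
result $P_\m$. Let $Q_\m$ have the entry $b_t$ in the box created at step $t$. Both
$P_\m$ and $Q_\m$ are tableaux (cf.~\cite[\S A.4]{Ful}). Every letter which moves at
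step $t$ is at most $a_t$. A box created at step $t$ receives its final entry at
some step $t'\ge t$, so this entry is at most $a_{t'}\le b_{t'}\le b_t$. Hence we
may define ladders
\[
\la_r=\sum_j[(P_\m)_{r,j},(Q_\m)_{r,j}],\quad r=1,\dots,k,
\]
and we write $\RSK(\m)=(\la_1,\dots,\la_k)$.

This is the correspondence of \cite[\S2]{GL}, where it is computed row by row.
Indeed, the strictly decreasing subwords of $w(\m)$ are the ladders contained in
$\m$. So the letters entering the first row in column $d+1$ come from the segments
of depth $d$ in the sense of \cite{GL}, and each of them bumps the preceding one.
Thus $\la_1$ is the highest ladder of $\m$, and the derived multisegment is
$\m'=\sum[y_t,b_t]$, summed over the steps $t$ at which a letter $y_t$ is bumped
from the first row. We have $\RSK(\m')=(\la_2,\dots,\la_k)$.

\subsection{Commutativity with raising}
Fix $i\in\Z$. In a word, regard each letter $i+1$ as an opening bracket and each
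letter $i$ as a closing bracket, and match the brackets in the usual way. An
unmatched letter $i$ is called \emph{free}, and to \emph{raise} it is to replace it
by $i+1$. Let $\mu_i(w)$ be the number of free letters of a word $w$.

Put $\mu_i(\m)=\mu_i(w(\m))$. Let $D_i\m$ be obtained from $\m$ by replacing $[i,b]$
with $[i+1,b]$ for each free letter of $w(\m)$. In a run of consecutive letters $i$,
the free ones come last. Therefore, if $[i,i]$ does not occur in $\m$, then
$w(D_i\m)$ is $w(\m)$ with all its free letters raised.

\begin{lemma}\label{lem: comm}
Suppose that $[i,i]$ does not occur in $\m$. Let $u=w(\la_k)\cdots w(\la_1)$ be the
word formed by the rows of $P_\m$, from the bottom up. Then $\mu_i(\m)=\mu_i(u)$,
$Q_{D_i\m}=Q_\m$, and $P_{D_i\m}$ is obtained from $P_\m$ by raising the entries
which are free in $u$.
\end{lemma}

\begin{proof}
Encode each stage of the insertion by a word: list the current rows from the bottom
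up, put the moving letter right after the row it is about to enter, and finish with
the unused letters of $w(\m)$. The first of these words is $w(\m)$ and the last is
$u$. Appending a letter does not change the word. A bump in the row $R=R'yR''$
changes a factor according to
\begin{equation}\label{eq: bump}
R'yR''x\longrightarrow yR'xR'',\qquad R'>x\ge y>R'',
\end{equation}
where the inequalities apply to all letters of $R'$ and $R''$. It is enough to show
that each step preserves $\mu_i$, and remains a step of the same kind when the free
letters are raised in all these words. We indicate raising by a bar.

A strictly decreasing factor stays so, since an $i$ directly after an $i+1$ is not
free. This takes care of appending. Consider \eqref{eq: bump}.

Suppose that $R$ contains both $i+1$ and $i$, and that $x\in\{i,i+1\}$. Then the
step is $Rx\to xR$. The two brackets in $R$ match each other and have no effect on
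the others. So $\mu_i$ is preserved, and raising gives the bump
$R\bar x\to\bar xR$.

In all other cases, the inequalities in \eqref{eq: bump} show that no bracket passes
another one. So the same letters are free on both sides, and it remains to check
that $\bar R'>\bar x\ge\bar y$. The first inequality could only fail if $x=i$ were
free and $R'$ ended in $i+1$. But then $y<i$, and $x$ is matched with the last
letter of $R'$. The second could only fail if $x=y=i$ and $y$ were free. But then
$x$ is free too, as $R''$ contains no bracket.
\end{proof}

\section{Derivatives of representations}

\subsection{Basics}
All representations are complex, smooth representations of finite length of the
groups $\GL_N(F)$, $N\ge0$. Let $Z([a,b])$ be the character $|\det|^{(a+b)/2}$ of
$\GL_{b-a+1}(F)$. If $\m=\Delta_1+\dots+\Delta_N$ with weakly decreasing end points,
then
\[
Z(\m)=\soc(Z(\Delta_1)\times\dots\times Z(\Delta_N))
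\]
is irreducible \cite[Theorem 6.1]{Zel}. By \cite[Theorem 7.1]{Zel}, the irreducible
subquotients of this product, taken in any order, are the $Z(\n)$ where $\n$ is
obtained from $\m$ by a sequence of replacements
\begin{equation}\label{eq: elem}
[a,b]+[c,d]\longmapsto[a,d]+[c,b],\qquad a<c\le b+1\le d.
\end{equation}
The product $\times$ is commutative in the Grothendieck group, so the two factors of
an irreducible product may be interchanged.

Fix $i\in\Z$ and let $\rho=Z([i,i])$. The $n$-fold product $\rho^{\times n}$ is
irreducible. For a representation $\Pi$ of $\GL_N(F)$, consider its normalized
Jacquet module of type $(n,N-n)$. Let $J_n\Pi$ be the direct summand which accounts
for the irreducible subquotients of the form $\rho^{\times n}\otimes\tau$. (It is $0$
if $n>N$.) The functor $J_n$ is exact, and Frobenius reciprocity reads
\[
\Hom(\Pi,\rho^{\times n}\times\Pi')=\Hom(J_n\Pi,\rho^{\times n}\otimes\Pi').
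\]
In particular, $J_n$ does not kill any nonzero subrepresentation of
$\rho^{\times n}\times\Pi'$. For irreducible $\pi$, let $\mu(\pi)$ be the largest $n$
such that $J_n\pi\ne0$.

\begin{proposition}[{\cite[\S2.1 and Theorem 2.2.1]{Jan}, \cite[Th\'eor\`eme 7.5]{Min}}]
\label{prop: JM}
Let $\pi$ be irreducible and $n=\mu(\pi)$.
\begin{enumerate}
\item $J_n\pi\cong\rho^{\times n}\otimes D\pi$, where $D\pi$ is irreducible and
$\mu(D\pi)=0$. Moreover, $\pi\cong\soc(\rho^{\times n}\times D\pi)$, so that $n$ and
$D\pi$ determine $\pi$.
\item If $\pi=Z(\m)$, then $n=\mu_i(\m)$ and $D\pi\cong Z(D_i\m)$.
\end{enumerate}
\end{proposition}

The second part is restated in \cite[Theorem 5.11]{LM}, where the matching of
brackets appears as the ``best matching''. We call $D\pi$ the \emph{left derivative}
of $\pi$ at $i$.

Let $\Pi=\sigma_1\times\dots\times\sigma_k$ with all $\sigma_r$ irreducible, and let
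$n=\sum_r\mu(\sigma_r)$. By the geometric lemma \cite[2.12]{BZ},
\begin{equation}\label{eq: geom}
J_n\Pi\cong\rho^{\times n}\otimes(D\sigma_1\times\dots\times D\sigma_k),
\qquad J_m\Pi=0\ \text{ for }m>n.
\end{equation}
Indeed, only one step of the filtration contributes to $J_n\Pi$, namely the one
which takes $\mu(\sigma_r)$ copies of $\rho$ from each $\sigma_r$, and none
contributes to $J_m\Pi$.

Exchanging the roles of the two blocks, we get \emph{right derivatives}. The two
notions are related by the automorphism $g\mapsto{}^tg^{-1}$, which reverses
products and takes $Z(\sum[a_t,b_t])$ to $Z(\sum[-b_t,-a_t])$. On the right we will
only need Proposition \ref{prop: JM}(2) when there is nothing to match:
\begin{equation}\label{eq: right}
\parbox{0.82\textwidth}{If no segment of $\m$ ends at $i-1$, then the right
derivative of $Z(\m)$ at $i$ is given by replacing every $[a,i]$ in $\m$ with
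$[a,i-1]$, and the corresponding $\mu$ is the number of these segments.}
\end{equation}

\subsection{Socles}

\begin{lemma}\label{lem: socle}
Let $\pi,\sigma_1,\dots,\sigma_k$ be irreducible, with
$\mu(\pi)=\sum_r\mu(\sigma_r)$. Put
\[
\Pi=\sigma_1\times\dots\times\sigma_k,\qquad
\Pi'=D\sigma_1\times\dots\times D\sigma_k.
\]
\begin{enumerate}
\item\label{it: down} If $\Pi$ is SI with socle $\pi$, then $\Pi'$ is SI with socle
$D\pi$.
\item\label{it: up} The converse holds, provided that $\rho\times\sigma_s$ is
irreducible whenever $\sigma_s$ stands to the left of a factor $\sigma_r$ with
$\mu(\sigma_r)>0$.
\end{enumerate}
The same is true for right derivatives, with ``right'' instead of ``left'' in
\eqref{it: up}.
\end{lemma}

\begin{proof}
Let $n=\mu(\pi)$ and $J=J_n$. By \eqref{eq: geom}, an irreducible subquotient
$\omega$ of $\Pi$ is either killed by $J$, or has $\mu(\omega)=n$ and
$J\omega=\rho^{\times n}\otimes D\omega$. In the latter case $J\omega$ determines
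$\omega$. Hence the multiplicity of $\pi$ in $\Pi$ equals that of $D\pi$ in $\Pi'$.

In both parts, $J$ kills no irreducible subrepresentation of $\Pi$. This is clear in
\eqref{it: down}. In \eqref{it: up}, embed $\sigma_r$ in
$\rho^{\times\mu(\sigma_r)}\times D\sigma_r$ and move the copies of $\rho$ to the far
left, for $r=k,\dots,1$ in this order. This embeds $\Pi$ in
$\rho^{\times n}\times\Pi'$, which gives the claim.

The isomorphism $J\Pi\cong\rho^{\times n}\otimes\Pi'$ corresponds to a map
$\phi:\Pi\to\rho^{\times n}\times\Pi'$, and factors through $J\phi$. By
\eqref{eq: geom} we also have
$J(\rho^{\times n}\times\Pi')\cong\rho^{\times n}\otimes\Pi'$, so $J\phi$ is an
isomorphism. Thus $J$ kills the kernel and the cokernel of $\phi$. By the claim, the
kernel is zero, and we view $\Pi$ inside $\rho^{\times n}\times\Pi'$.

Now $J(\soc\Pi)$ is semisimple, so it lies in $\rho^{\times n}\otimes\soc\Pi'$.
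Conversely, let $\tau\subseteq\Pi'$ be irreducible and let $\omega$ be an irreducible
subrepresentation of $\rho^{\times n}\times\tau$. Then
$J\omega=\rho^{\times n}\otimes\tau\ne0$. So $\omega$ cannot embed in the cokernel of
$\phi$, and therefore $\omega\subseteq\Pi$. We conclude that
\[
J(\soc\Pi)=\rho^{\times n}\otimes\soc\Pi'.
\]
Since no summand of $\soc\Pi$ is killed by $J$, it follows that $\soc\Pi\cong\pi$ if
and only if $\soc\Pi'\cong D\pi$.
\end{proof}

To verify the condition in \eqref{it: up} we use a special case of the
irreducibility criterion of \cite{Min}, which is quickly proved directly.

\begin{lemma}\label{lem: irred}
Let $\la$ be a ladder in which no segment ends at $i-1$. Suppose that either $i$ is a
begin point of $\la$, or $i+1$ is not. Then $\rho\times Z(\la)$ is irreducible.
\end{lemma}

\begin{proof}
Let $\delta(\n)$ be the number of segments of $\n$ beginning at $i$, minus the number
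beginning at $i+1$. Clearly $\mu_i(\n)\ge\delta(\n)$, and by assumption
$\mu_i(\la)=\delta(\la)$. Put $n=\mu_i(\la)+1$.

Any irreducible subquotient of $\rho\times Z(\la)$ is $Z(\n)$, with $\n$ obtained
from $\la+[i,i]$ by replacements \eqref{eq: elem}. These create no begin or end
points, and they can delete a begin point $i$ only together with an end point $i-1$.
Hence $\mu_i(\n)\ge\delta(\n)\ge\delta(\la+[i,i])=n$. By \eqref{eq: geom}, equality
holds, so $J_n$ kills no irreducible subquotient. But $J_n(\rho\times Z(\la))$ is
irreducible, again by \eqref{eq: geom}.
\end{proof}

\section{Proof of the main result}

\subsection{Constant columns}

\begin{proposition}\label{prop: const}
Let $T\in\Z$ and let $(d_{r,j})$ be a tableau with $k$ rows such that
$d_{r,j}\ge T+1-j$. Put $\la_r=\sum_j[T+1-j,d_{r,j}]$. Then
$Z(\la_k)\times\dots\times Z(\la_1)$ is SI, with socle $Z(\la_1+\dots+\la_k)$.
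\end{proposition}

\begin{proof}
We use induction on $\sum_r|\la_r|$, the empty tableau being trivial. Let $i$ be the
smallest entry, and take right derivatives at $i$. By \eqref{eq: right}, they lower
every end point $i$ to $i-1$, both in the $\la_r$ and in their sum, and $\mu$ is
additive. The segments which become empty sit at the ends of their rows and at the
bottom of column $T+1-i$. After erasing their boxes we are left with a tableau of the
same kind, to which the induction hypothesis applies.

It remains to check the condition of Lemma \ref{lem: socle}\eqref{it: up}. Suppose
that $\la_r$ contains a segment $[a,i]$ and that $Z(\la_s)$ stands to the right of
$Z(\la_r)$, i.e., $s<r$. Row $s$ is at least as long as row $r$, so the begin points
of $\la_s$ form an interval $[a',T]$ with $a'\le a\le i$. If this interval contains
$i+1$, then it contains $i$. Hence Lemma \ref{lem: irred} applies to $\la_s$.
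\end{proof}

\subsection{Segments with a common point}

\begin{proposition}\label{prop: common}
Theorem \ref{thm: main} holds if all the segments of $\m$ contain a point $T$.
\end{proposition}

\begin{proof}
We use induction on $|\m|$. The entries of $P_\m$ are at most $T$, and those of
$Q_\m$ are at least $T$.

Suppose first that every row of $P_\m$ has the form $T,T-1,T-2,\dots$, and let us
undo the last insertion. A letter $y$ bumped from a row was replaced there by what
is now the smallest entry $\ge y$. As the columns are constant, this entry is $y$
itself. So $a_N$ is the entry of the last box created, and the previous tableau is
$P_\m$ without this box. Repeating the argument, the box created at step $t$ holds
$a_t$ in $P_\m$ and $b_t$ in $Q_\m$, for all $t$. Thus $\m=\la_1+\dots+\la_k$, and
Proposition \ref{prop: const} applies.

Otherwise, let $i<T$ be the largest integer such that some row of $P_\m$ contains $i$
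but not $i+1$. In each row, the entries exceeding $i$ form an initial part of the
sequence $T,T-1,\dots,i+1$. So a row contains $i+1$ if and only if it has an entry
exceeding $i$ in column $T-i$. Since this column is weakly decreasing, \emph{the rows
containing $i+1$ are the top $p$ rows}, for some $p\ge0$.

Consider $u=w(\la_k)\cdots w(\la_1)$. A letter $i$ in a row $r>p$ has no $i+1$ before
it, while a letter $i$ in a row $r\le p$ comes directly after an $i+1$. Therefore a
letter is free in $u$ if and only if it is free in its own row, and such letters
occur only in rows $r>p$. By Lemma \ref{lem: comm},
\[
\mu_i(\m)=\sum_r\mu_i(\la_r)>0,\qquad\RSK(D_i\m)=(D_i\la_1,\dots,D_i\la_k).
\]
The segments of $D_i\m$ still contain $T$. By induction,
$Z(D_i\la_k)\times\dots\times Z(D_i\la_1)$ is SI with socle $Z(D_i\m)$. If
$\mu_i(\la_r)>0$ and $s>r$, then $s>p$, so $i+1$ is not a begin point of $\la_s$.
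Also, no segment ends at $i-1$, since $i<T$. Thus $\rho\times Z(\la_s)$ is
irreducible by Lemma \ref{lem: irred}, and we conclude by
Proposition \ref{prop: JM}(2) and Lemma \ref{lem: socle}\eqref{it: up}.
\end{proof}

\subsection{The general case}\label{sec: general}
Let $\m^+$ be obtained from $\m$ by adding $1$ to all end points. Then
$w(\m^+)=w(\m)$, so that $\RSK(\m^+)=(\la_1^+,\dots,\la_k^+)$. After sufficiently
many such operations, all the segments contain the largest begin point, and
Proposition \ref{prop: common} applies. It is therefore enough to deduce the theorem
for $\m$ from the theorem for $\m^+$.

Lower the end points of $\m^+$ and of the $\la_r^+$ by $1$, one value at a time,
starting with the smallest. When we reach the value $i$, no segment ends at $i-1$. By
\eqref{eq: right}, this step amounts to taking right derivatives at $i$. Moreover,
$\mu$ is additive, because $\m^+$ and $\sum_r\la_r^+$ have the same multiset of end
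points. So Lemma \ref{lem: socle}\eqref{it: down} applies at every step, and in the
end it shows that $\std(\m)$ is SI with socle $Z(\m)$. This proves
Theorem \ref{thm: main}.\qed

\section{Variants}

We finish by deriving the other forms in which the theorem is stated in
\cite[Theorems 4.3 and 5.1]{GL}.

\subsection{One ladder at a time}
\begin{corollary}\label{cor: one}
Let $\m\ne0$, with highest ladder $\la_1$ and derived multisegment $\m'$. Then
$\soc(Z(\m')\times Z(\la_1))\cong Z(\m)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm: main} for $\m'$, the product embeds in
$\std(\m')\times Z(\la_1)=\std(\m)$.
\end{proof}

The statement for permissible pairs in \cite{GL} is the same formula, with
$(\la_1,\m')$ rather than $\m$ as the variable.

\subsection{Enhanced multisegments}
Allow $\m$ to contain dummy segments $[a,a-1]$. Apply RSK to all of $\m$, and discard
the dummies only when forming $Z(\m)$ and the $Z(\la_r)$. Then $\m^+$ is an ordinary
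multisegment, and the second paragraph of \S\ref{sec: general} applies as it stands.
Hence Theorem \ref{thm: main} and Corollary \ref{cor: one} hold for such $\m$ as well.

\subsection{The Langlands classification}
The Zelevinsky involution is an automorphism of the Grothendieck ring which preserves
irreducibility, takes $Z(\m)$ to the Langlands subrepresentation $L(\m)$, and reverses
the order of the blocks in Jacquet modules (\cite[\S9]{Zel}, \cite{Aub}). So
Proposition \ref{prop: JM}(2), \eqref{eq: right} and Lemma \ref{lem: irred} remain
true for $L$, with left and right exchanged, while Lemma \ref{lem: socle} concerns
arbitrary irreducible representations. Reading the proofs above with all products
reversed, we find that $L(\la_1)\times\dots\times L(\la_k)$ is SI with socle $L(\m)$.
The analogues of \eqref{eq: iterated} and Corollary \ref{cor: one} follow, with or
without dummies.

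Finally, the cited results hold on every cuspidal line. The proofs are unchanged if
$\rho$ is taken to be $\varrho|\det|^i$ for a fixed irreducible supercuspidal
representation $\varrho$.

\begin{thebibliography}{LLT02}

\bibitem[Aub95]{Aub}
A.-M. Aubert, \emph{Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des
repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique},
Trans. Amer. Math. Soc. \textbf{347} (1995), 2179--2189; erratum, \textbf{348}
(1996), 4687--4690.

\bibitem[BZ77]{BZ}
I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive
$\mathfrak p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977),
441--472.

\bibitem[FR26]{FR}
I. Fischer and M. Reibnegger, \emph{A mixed Robinson--Schensted--Knuth construction
in the representation theory of $\GL_n$ over local non-Archimedean fields},
arXiv:2608.27173.

\bibitem[Ful97]{Ful}
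W. Fulton, \emph{Young tableaux}, London Math. Soc. Student Texts 35, Cambridge
University Press, 1997.

\bibitem[Gur21]{Gur2}
M. Gurevich, \emph{Graded Specht modules as Bernstein--Zelevinsky derivatives of the
RSK model}, arXiv:2110.11381.

\bibitem[Gur23]{Gur1}
M. Gurevich, \emph{Simple modules for quiver Hecke algebras and the
Robinson--Schensted--Knuth correspondence}, J. Lond. Math. Soc. (2) \textbf{107}
(2023); arXiv:2106.03120.

\bibitem[GL21]{GL}
M. Gurevich and E. Lapid, \emph{Robinson--Schensted--Knuth correspondence in the
representation theory of the general linear group over a non-archimedean local
field}, with an appendix by M. Shimozono, Represent. Theory \textbf{25} (2021),
644--678; arXiv:1902.09180.

\bibitem[Jan07]{Jan}
C. Jantzen, \emph{Jacquet modules of $p$-adic general linear groups}, Represent.
Theory \textbf{11} (2007), 45--83.

\bibitem[LM16]{LM}
E. Lapid and A. M\'inguez, \emph{On parabolic induction on inner forms of the general
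linear group over a non-archimedean local field}, Selecta Math. (N.S.) \textbf{22}
(2016), 2347--2400.

\bibitem[LLT02]{LLT}
A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{The plactic monoid}, Chapter 5 of
M.~Lothaire, Algebraic combinatorics on words, Cambridge University Press, 2002.

\bibitem[LT00]{LeT}
B. Leclerc and P. Toffin, \emph{A simple algorithm for computing the global crystal
basis of an irreducible $U_q(\mathfrak{sl}_n)$-module}, Internat. J. Algebra Comput.
\textbf{10} (2000), 191--208.

\bibitem[M\'in09]{Min}
A. M\'inguez, \emph{Sur l'irr\'eductibilit\'e d'une induite parabolique}, J. Reine
Angew. Math. \textbf{629} (2009), 107--131.

\bibitem[Vaz02]{Vaz}
M. Vazirani, \emph{Parameterizing Hecke algebra modules: Bernstein--Zelevinsky
multisegments, Kleshchev multipartitions, and crystal graphs}, Transform. Groups
\textbf{7} (2002), 267--303.

\bibitem[Zel80]{Zel}
A. V. Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic
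groups. II. On irreducible representations of $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup.
(4) \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
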